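# Algebraic arcs, fractional Dehn twists and uniformization of Teichmüller disks

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Arrange three copies of a Euclidean rectangle in the shape of an L and glue opposite sides. The result is a surface of genus 2. Its hyperbolic metric is obtained by replacing each rectangle by a hyperbolic quadrangle with four angles $\pi/6$. As the rectangle varies, the Fuchsian group moves along an algebraic curve in the character variety.

Now add a fourth rectangle to the bottom row. The genus is still 2, but one vertex is a regular point and the construction breaks down. We will see that nothing algebraic can replace it. No one-parameter family in the Teichmüller disk of this second surface has its Fuchsian groups on an algebraic curve.

The first example belongs to the theory of Lelièvre and Silhol [Le-Si]. They consider square-tiled surfaces that are *balanced*, meaning that all vertices are zeros of the same order. They show that the Teichmüller disk of such a surface is ruled by Fenchel–Nielsen twist lines, that the modular group acts on it by fractional Dehn twists, and that the traces depend algebraically on the parameters ([Le-Si], 3.6–3.8).

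We determine the exact range of this phenomenon among all square-tiled surfaces, and more generally among all Veech surfaces. We also show that it is detected by a single arc, however short. The result is the following dichotomy (Theorem **1.4**).

* Either the disk consists of orbifold covers of a sphere with four cone points, of arbitrary orders. The description of [Le-Si] then extends to it.
* Or no arc in the disk can be continued analytically, in the character variety, beyond quasi-Fuchsian space. The disk then contains no piece of an earthquake path, and no arc that is algebraic in trace coordinates or in Fenchel–Nielsen coordinates.

McMullen [Mc2] extended earthquake paths to holomorphic disks. Gupta [Gu] showed that, for a simple closed curve, such a disk is asymptotic to a Teichmüller disk. Our theorem says when the disk of a Veech surface actually contains an earthquake path. The closest rigidity result we know of is due to Hu and Zuo [Hu-Zu]. They prove that Weil–Petersson totally geodesic algebraic curves in moduli space are finite in number and come from square-tiled surfaces whose parallel cylinders have equal heights. Equal heights reappear here as an intermediate step, from a different hypothesis and by a different argument.

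In sections **2** and **3** we pass from one arc to invariance of the whole disk under twist flows. This uses limits of iterated Dehn twists, of the kind studied by Kerckhoff and Thurston [Ke-Th]. In section **4** we turn invariance into identities involving the cone angles. The tools are the shear coordinates of Thurston and Bonahon ([Bo], see also [Ca-Fa]), and the functions that appear are analogues of the wall-crossing factors of [Ga-Mo-Ne]. Section **5** solves the identities, and section **6** gives an arithmetic consequence.

All surfaces are closed. Nothing is claimed for surfaces with cusps, or for disks whose Veech group is not a lattice.

## 1. Disks of quadrangle type

Let $q$ be a holomorphic quadratic differential on a closed surface $S$ of genus $g\ge2$. Its Teichmüller disk $\mathcal D$ is a closed complex submanifold of Teichmüller space $\mathcal T$. We assume that $(S,q)$ is a *Veech surface*, that is, its affine group $\Gamma$ acts on $\mathcal D$ as a lattice. This holds for all square-tiled surfaces [Gu-Ju].

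By [Ve], the cusps of $\Gamma$ correspond to the directions of saddle connections. These directions are *periodic*: $S$ decomposes into cylinders, with core curves $\gamma_i$, widths $w_i$ and heights $h_i$. For each of them $\Gamma$ contains a product of Dehn twists along the $\gamma_i$, with exponents proportional to $h_i/w_i$.

We write $E_{s\lambda}$ for the earthquake flow along a measured lamination $\lambda$, and $\ell_\lambda$ for hyperbolic length. For a weighted multicurve, $E_{s\lambda}$ is the Fenchel–Nielsen twist flow. We denote by $\mathcal X$ the $\mathrm{PSL}_2(\mathbb C)$ character variety of $S$ and by $QF$ the quasi-Fuchsian space, so that $\mathcal T\subset QF\subset\mathcal X$.

**1.1 Definition.** *We say that $\mathcal D$ is of quadrangle type if there are a holomorphic map $\pi:S\to\mathbb P^1$, four points of $\mathbb P^1$ and integers $n_1,\dots,n_4\ge2$ such that*

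* *$\pi$ has local degree $n_i$ at every point above the $i$-th point, and is unramified elsewhere;*
* *$q$ is the pull-back of a differential with simple poles at the four points and no other poles.*

Balanced surfaces correspond to $(2,2,2,n)$. The genus 3 curves $y^6=x^2(x-1)^2(x-a)^3$ correspond to $(2,3,3,6)$. Here $q$ has zeros of orders $4,1,1,1,1$, so no tiling is balanced.

**1.2 Lemma.** *If $\mathcal D$ is invariant under the twist flow along a weighted multicurve $\lambda$, each level set of $\ell_\lambda$ in $\mathcal D$ is a single orbit.*

**Proof.** The twist field is the Weil–Petersson Hamiltonian field of $\ell_\lambda$, up to a constant factor [Wo]. It is nonzero and tangent to the complex curve $\mathcal D$, so $\ell_\lambda|_{\mathcal D}$ has no critical point. The flow is free and proper, so its orbit space in $\mathcal D$ is a connected Hausdorff 1-manifold. A function without critical points on such a manifold is injective. ∎

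If $\mathcal D$ is of quadrangle type, we may take the flat sphere to be the double of a unit square. This tiles $S$ by squares. The horizontal cylinders then have a common height $h$. It is 2 if both ends of one horizontal side have $n_i=2$, and 1 otherwise.

**1.3 Proposition.** *Let $\mathcal D$ be of quadrangle type. Complete the horizontal core curves $\gamma_1,\dots,\gamma_p$ to a pants decomposition. Then $\mathcal D$ has Fenchel–Nielsen coordinates of the form*

$$\Big(\big(w_i\ell,\ tw_i(\ell)+u/w_i\big)_{i\le p},\ \big(f_j(\ell),\ tw_j(\ell)\big)_{j>p}\Big),\qquad u\in\mathbb R.\tag{1.3.1}$$

*The matrix $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ acts on $\mathcal D$ by the fraction $2h/w_i$ of a Dehn twist along each $\gamma_i$. The same holds vertically.*

**Proof.** The Galois closure $\tilde S$ of $\pi$ is unramified over $S$. Let $G$ be its group. The $G$-invariant holomorphic quadratic differentials form a line. By Teichmüller's uniqueness theorem, the lift of $\mathcal D$ is therefore the whole fixed locus of $G$, which is the Teichmüller space of the orbifold $\tilde S/G$.

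The lift of $\lambda=\sum\gamma_i$ is $G$-invariant up to isotopy, so $E_{s\lambda}$ preserves $\mathcal D$. The group $G$ permutes its components transitively, so the length of $\gamma_i$ is $w_i\ell$ with $\ell$ independent of $i$. Lemma **1.2** gives (1.3.1), with $s=u\ell$. The matrix acts as the Dehn twist along the horizontal curve of the orbifold. This curve has length $2\ell$ and has $h$ lifts in each cylinder. ∎

**1.4 Theorem.** *For the Teichmüller disk $\mathcal D$ of a Veech surface the following are equivalent.*

1. *$\mathcal D$ is of quadrangle type.*
2. *$\mathcal D$ has coordinates of the form (1.3.1) for some periodic direction.*
3. *$\mathcal D$ contains an arc of an earthquake path.*
4. *$\mathcal D$ contains an arc that is algebraic in some Fenchel–Nielsen coordinates.*
5. *$\mathcal D$ contains an arc of a real algebraic curve in $\mathcal X$.*
6. *There are a connected Riemann surface $\Sigma$, an arc $J\subset\Sigma$ and a holomorphic map $\rho:\Sigma\to\mathcal X$ with $\rho(J)\subset\mathcal D$ and $\rho(\Sigma)\not\subset QF$.*

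We have proved (1) ⇒ (2). Fixing $\ell$ in (1.3.1) gives (3), (4) and (5), since traces along this line are Laurent polynomials in $e^{u\ell/2}$.

Each of (3), (4) and (5) implies (6). Indeed $QF$ is biholomorphic to a bounded domain, so it suffices to extend the arc to a surface $\Sigma$ on which all bounded holomorphic functions are constant. For (3), bending gives $\Sigma=\mathbb C$ [Mc2]. For (5), take the normalization of the complexified curve. For (4), traces are algebraic functions of exponentials of the lengths and twist lengths. So we can take a finite branched cover of an affine algebraic curve, with a discrete set removed.

Sections **2** to **5** prove (6) ⇒ (1).

## 2. Continuation of an arc up to a cusp

A quasi-Fuchsian group has two conformal boundaries $X,Y\in\mathcal T$, each with a natural projective structure. The first depends holomorphically on the group and the second antiholomorphically. We use three classical facts; see [Du] for the first two and [Mc1, §6] for the third.

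**(a)** (Hejhal, Earle, Hubbard.) The holonomy map from the space of marked projective structures to $\mathcal X$ is a local biholomorphism.

**(b)** (Nehari, Bers.) The projective structures on quasi-Fuchsian boundaries lying over a compact subset of $\mathcal T$ form a relatively compact set. Limits of quasi-Fuchsian representations are discrete and faithful.

**(c)** (Bers, McMullen.) Let $L$ be the complex length of a closed curve $\beta$, in the determination that is holomorphic on $QF$ and positive on $\mathcal T$. Then $|L|^2\le2\,\ell_\beta(X)\operatorname{Re}L$. In particular $|L|\le2\ell_\beta(X)$.

Assume (6). Let $U$ be the component of $\rho^{-1}(QF)$ containing $J$. Then $\partial U\ne\emptyset$. By analytic continuation, both boundaries $X(z)$ and $Y(z)$ of $\rho_z$ lie in $\mathcal D$ for all $z\in U$. We may exchange $X$ and $Y$, by conjugating both $\rho$ and $\Sigma$.

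**2.1 Lemma.** *After such an exchange if necessary, there are a coordinate disk $\Delta=\{|z|<1\}$ centered on $\partial U$ and a component $U'$ of $U\cap\Delta$ meeting $\Delta'=\{|z|<1/4\}$, such that $X(z)$ leaves every compact subset of $\mathcal D$ as $z$ tends to any point of $\partial U'\cap\Delta$.*

**Proof.** If $X$ and $Y$ both diverge along every sequence tending to a point of $\partial U$, any choice works. Otherwise we may assume that $z_n\to z_*\in\partial U$ with $Y(z_n)$ bounded. By (b), the projective structures on $Y(z_n)$ subconverge. By (a), the limit extends to a family of projective structures with holonomy $\rho_z$, over a closed disk $\overline\Delta$ about $z_*$.

For large $n$ this family is the given structure at $z_n$. By uniqueness of lifts it is the structure on $Y(z)$ throughout the component $U'$ containing $z_n$. So $Y$ is bounded on $U'$. Points of $\partial U$ are not quasi-Fuchsian, so $X$ must diverge. ∎

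We take $\Delta$ small enough that $\rho$ lifts to a holomorphic family of homomorphisms near $\overline\Delta$.

**2.2 Proposition.** *There are an affine multitwist $T$, a sequence of integers $k\to\infty$ and points $z_k\in U'$ converging in $\Delta$, such that $T^{-k}X(z_k)$ is bounded.*

**Proof.** For each cusp $\theta$ let $I_\theta$ be the imaginary part in an upper half-plane model of $\mathcal D$ with $\theta$ at infinity. Normalize these functions $\Gamma$-equivariantly, so that the horoballs $\{I_\theta>2\}$ cover $\mathcal D$. The horoballs $H_\theta=\{I_\theta>1\}$ have bounded overlap.

Let $\beta_\theta$ be a core curve in direction $\theta$. Its cylinder has modulus at least $cI_\theta$, where $c$ and $C$ denote positive constants independent of $\theta$. Comparing extremal and hyperbolic lengths gives

$$\ell_{\beta_\theta}\le C/I_\theta,\qquad \ell_{\beta_\theta}^2\le C/I_\theta\qquad\text{on }\mathcal D.\tag{2.2.1}$$

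Fix $O\in\mathcal D$, and put $\ell_\theta=\ell_{\beta_\theta}(O)$ and $g_\theta(z)=\operatorname{tr}^2\rho_z(\beta_\theta)-4$.

We claim that *for some $\theta$ there is a sequence $z_n\to z_\infty\in\partial U'\cap\Delta$ with $X(z_n)\in H_\theta$.* Suppose not. Then each function $v_\theta=\max(I_\theta\circ X-1,0)$, extended by zero outside $U'$, is continuous and subharmonic on $\Delta$. Let $a_\theta$ be the area of $\{v_\theta>0\}$. Bounded overlap gives $\sum a_\theta<\infty$.

Let $\Theta$ be the set of cusps for which $v_\theta>1$ somewhere in $\Delta'$. Fix $\theta\in\Theta$, and put $r=\sqrt{2a_\theta/\pi}$ and $N=\lfloor1/(4r)\rfloor$. The function $v_\theta$ vanishes on at least half of any disk of radius $r$. By the submean inequality we can double its value by moving a distance at most $r$. Hence $v_\theta>2^N$ somewhere in $|z|\le1/2$. By the maximum principle the same holds along a path joining $|z|=1/2$ to $|z|=3/4$.

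On this path $|g_\theta|\le C4^{-N}$, by (2.2.1) and (c). On all of $\Delta$ we have $\log|g_\theta|\le C\ell_\theta$, since $\beta_\theta$ has word length at most $C\ell_\theta$. At a fixed point $z_0\in U'\cap\Delta'$ we have $|g_\theta(z_0)|\ge c$, since $\rho_{z_0}$ is quasi-Fuchsian. By Beurling's projection theorem the harmonic measure of the path from $z_0$ is bounded below. The two-constants theorem now gives $N\le C\ell_\theta$. Therefore

$$a_\theta\ge c/\ell_\theta^2\ge c'\,I_\theta(O),\qquad\text{and so}\qquad\sum_{\theta\in\Theta}I_\theta(O)<\infty .$$

Choose positive weights $M_\theta\to\infty$ for which $\sum_\Theta M_\theta I_\theta(O)$ is still finite. By Harnack's inequality, $\sum_\Theta M_\theta I_\theta\circ X$ is a positive harmonic function on $U'\cap\Delta'$. It tends to $+\infty$ at every point of $\partial U'\cap\Delta'$. Indeed $X(z)$ always lies in some $\{I_\theta>2\}$ with $\theta\in\Theta$, and it eventually leaves each $H_\theta$.

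So $\Delta'\setminus U'$ is polar, hence removable for bounded holomorphic functions [Ra]. View $\mathcal D$ as the unit disk. Then $X$ extends to $\Delta'$ and has modulus 1 at an interior point. This contradicts the maximum principle and proves the claim.

Let $T$ be the multitwist of the cusp $\theta$ given by the claim. If $I_\theta(X(z_n))$ has a bounded subsequence we are done, after replacing $T$ by $T^{-1}$ if necessary.

Otherwise $g_\theta(z_\infty)=0$. Take a small circle about $z_\infty$ on which $g_\theta\neq0$. For large $M$ the set $\{I_\theta\circ X>M\}$ misses this circle and has a component inside it. By **2.1**, $X$ maps this component properly to the horoball $\{I_\theta>M\}$, hence onto it. Choose $X_0$ in this horoball and $z_k$ in the component with $X(z_k)=T^kX_0$, and pass to a convergent subsequence. ∎

## 3. From a cusp to twist flows

**3.1 Proposition.** *Assume (6). For every periodic direction, $\mathcal D$ is invariant under the twist flow along $\sum h_i\gamma_i$.*

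**Proof.** Take $T$ and $z_k\to z_\infty$ from **2.2**, and let $\beta_1,\dots,\beta_r$ be the curves of $T$.

Given a representation $\rho$ and elements $g_j$ commuting with $\rho(\beta_j)$, let $\operatorname{tw}(g_j)\rho$ denote the twist deformation along all the $\beta_j$ [Go]. Let $G'$ and $G''$ be the groups of two lifted complementary subsurfaces adjacent along $\beta_j$. The deformation can be normalized to equal $\rho$ on $G'$ and $g_j\rho g_j^{-1}$ on $G''$. There are nonzero integers $n_j$, all of one sign, such that

$$T^{-k}\rho=\operatorname{tw}\big(\rho(\beta_j)^{n_jk}\big)\rho .$$

*The limit.* By (b) we may assume that the projective structures on the first boundary of $T^{-k}\rho_{z_k}$ converge to a structure $P$. So both $\rho_{z_k}$ and $T^{-k}\rho_{z_k}$ converge in $\mathcal X$, and both limits are nonelementary on $G'$ and $G''$. Conjugation acts properly on nonelementary representations. Hence the elements $\rho_{z_k}(\beta_j)^{n_jk}$ are bounded.

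It follows that $\rho_{z_\infty}(\beta_j)$ is not loxodromic, so it is parabolic. The lengths $\ell_{\beta_j}(X(z_k))$ are bounded. By (c), the complex lengths therefore satisfy

$$L_j(z_k)\to0,\qquad \operatorname{Re}\big(1/L_j(z_k)\big)\ge c>0.\tag{3.1.1}$$

Near $z_\infty$ write $\rho_z(\beta_j)=\exp N_j(z)$, with $N_j$ holomorphic and $N_j(z_\infty)$ nilpotent and nonzero. Put $z=z_\infty+\zeta^2$. The eigenvalues $\pm\Lambda_j/2$ of $N_j$ are holomorphic in $\zeta$, and $\Lambda_j(\zeta_k)=\pm L_j(z_k)$.

The trace-free part of $\exp(sN_j)$ is $2\sinh(s\Lambda_j/2)N_j/\Lambda_j$. It is bounded for $s=n_jk$ and $\zeta=\zeta_k$. Hence there are integers $m_j$ with

$$k=p_j(\zeta_k)+O(1),\qquad\text{where }\ p_j=\frac{2\pi i\,m_j}{n_j\Lambda_j}.$$

Taking imaginary parts and using (3.1.1) shows that the $m_j$ are bounded. We may assume that they do not depend on $k$. The meromorphic functions $p_1-p_j$ are then bounded along $\zeta_k\to0$, so they are holomorphic at 0. We may also assume that $w_k=k-p_1(\zeta_k)$ converges, to $w_\infty$ say.

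*Interpolation of the powers of $T$.* The map

$$\Psi(\zeta,w)=\operatorname{tw}\Big(\exp\big(n_j(w+p_1-p_j)N_j\big)\Big)\rho_z$$

is holomorphic near $(0,w_\infty)$. For $\zeta\ne0$ we have $\exp(n_jp_jN_j)=1$ in $\mathrm{PSL}_2(\mathbb C)$, so

$$\Psi(\zeta,w)=\operatorname{tw}\Big(\exp\big(n_j(w+p_1)N_j\big)\Big)\rho_z.\tag{3.1.2}$$

On the curve $C_k=\{w+p_1(\zeta)=k\}$ this equals $T^{-k}\rho_z$. In particular $\Psi(0,w_\infty)$ is the holonomy of $P$.

By (a), lift $\Psi$ to projective structures near $P$, and let $R(\zeta,w)\in\mathcal T$ be the underlying Riemann surface. Near $(\zeta_k,w_k)$, for large $k$, $R$ is the first conformal boundary of $\Psi$. On $C_k$ it is therefore $T^{-k}X(z)$, which lies in $\mathcal D$.

Thus the analytic set $R^{-1}(\mathcal D)$ contains germs of infinitely many curves $C_k$, at points tending to $(0,w_\infty)$. They cannot lie on finitely many irreducible curves, because $w+p_1$ takes a different constant value on each. So $R$ maps a whole neighborhood of $(0,w_\infty)$ into $\mathcal D$.

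*Return to the arc.* On $QF$ take for $N_j$ the logarithm determined by $L_j$, and consider the holomorphic local flow $V^s=\operatorname{tw}(\exp(sn_jN_j))$. By (3.1.2) and the $T$-invariance of $\mathcal D$, the first boundary of $V^s\rho_z$ lies in $\mathcal D$ for $z$ near some $z_k$ and $s$ small. By analytic continuation this holds near all of $U\times\{0\}$.

So $\mathcal D$ contains the real orbit of $V$ through each point of $\rho(J)$. The function $L_1$ is constant on orbits, and by (3.1.1) it is not constant on $J$. There are therefore uncountably many such orbits. The set where $V$ is tangent to $\mathcal D$ is real analytic, so it is all of $\mathcal D$. Hence through every point of $\mathcal D$ there is an earthquake path, contained in $\mathcal D$, along a lamination supported on $\bigcup\beta_j$.

*Other directions.* Consider the pairs $(X,[\nu])\in\mathcal D\times PML$ whose earthquake path lies in $\mathcal D$. This set is $\Gamma$-invariant, and it is closed because earthquakes depend continuously on the lamination [Ke]. Iterate a pseudo-Anosov element of $\Gamma$, with attracting foliation $\nu^+$. The simplex spanned by the $\beta_j$ converges uniformly to $[\nu^+]$, so the set contains $\mathcal D\times\{[\nu^+]\}$.

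Now iterate the multitwist of any periodic direction. The images of $[\nu^+]$ converge to the class of $\sum(h_i/w_i)\,i(\nu^+,\gamma_i)\,\gamma_i$. As $\nu^+$ is a straight foliation, $i(\nu^+,\gamma_i)$ is proportional to $w_i$. ∎

## 4. Regular ideal polygons

From now on we assume the conclusion of **3.1**. Make two periodic directions horizontal and vertical, and let $\lambda$ and $\mu$ be the corresponding weighted multicurves. Along an orbit of $E_{s\lambda}$ the length $\ell_\mu$ tends to infinity at both ends. Lemma **1.2** therefore gives the following principle.

**(4.1)** *If a function on $\mathcal D$ is invariant under $E_{s\mu}$ and has limits at both ends of every orbit of $E_{s\lambda}$, then all these limits are equal.*

We work in the universal cover. Cylinders lift to strips, and for $X\in\mathcal D$ each strip has a hyperbolic geodesic as its *axis*.

Let $p$ be a zero of angle $m\pi$, with horizontal prongs $e_j$, $j\in\mathbb Z/m$, in counterclockwise order. The horizontal strip between $e_j$ and $e_{j+1}$ has an axis with ends $\eta_j$, in the direction of $e_j$, and $\xi_j$, in the direction of $e_{j+1}$. Define the ideal polygons $P^+(p)=(\xi_j)$ and $P^-(p)=(\eta_j)$.

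The vertical strip containing the beginning of $e_j$ has ends $\xi'_j\in(\eta_j,\xi_j)$ and $\eta'_j\in(\eta_{j-1},\xi_{j-1})$. Put $Q(p)=(\xi'_j)$.

Twist along $\lambda$ while keeping the horizontal axes around $p$ fixed. Points of $(\eta_j,\xi_j)$ tend to $\xi_j$ as $s\to+\infty$ and to $\eta_j$ as $s\to-\infty$. (This fixes our sign convention.) Hence

$$(\eta'_j,\xi'_j)\to(\xi_{j-1},\xi_j)\ \text{ as }s\to+\infty,\qquad(\eta'_j,\xi'_j)\to(\eta_{j-1},\eta_j)\ \text{ as }s\to-\infty.\tag{4.2}$$

In the same way, twisting along $\mu$ gives

$$(\eta_j,\xi_j)\to(\xi'_j,\xi'_{j+1})\ \text{ as }s\to+\infty.\tag{4.3}$$

**4.4 Lemma.** *The polygons $P^\pm(p)$ and $Q(p)$ are regular.*

**Proof.** Write brackets for the class of a labeled polygon under orientation-preserving isometries. The class $[\xi'_j]$ is invariant under $E_{s\mu}$. By (4.1) and (4.2), $[\xi_j]=[\eta_j]$, and this class is constant on $\mathcal D$. By (4.3) it equals $[\xi'_{j+1}]$, which is thus constant too. Then (4.2) gives $[\xi'_j]=[\xi_j]$. So the class is invariant under the shift of labels. ∎

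A side of a regular ideal $m$-gon has a *midpoint*, the projection of the center. At each vertex there is a horocycle through the two adjacent midpoints. Its arc inside the polygon has length

$$c_p=2\cos(\pi/m).$$

We call $c_p$ the *weight* of $p$.

For a zero $p$ on the boundary of a horizontal strip, let $o^\pm(p)$ be the point where the corresponding horocycle of $P^\pm(p)$ meets the axis. For two zeros on the boundary of one strip put $\sigma^\pm(p,p')=o^\pm(p')-o^\pm(p)$, the axis being oriented by $dx$.

The polygons at the two ends of a horizontal saddle connection share a side. Both adjacent strips assign to the saddle connection the signed distance between the two midpoints on that side. So $\sigma^\pm$ are cohomology classes relative to the zeros. Like $dx$ and $dy$, they change sign with $\sqrt q$. The twist $E_{s\lambda}$ adds $-s\,dy$ to each of them.

**4.5 Lemma.** *At every point of $\mathcal D$ we have $\sigma^\pm=\ell\,dx+u^\pm dy$, for some $\ell>0$ and $u^\pm\in\mathbb R$.*

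**Proof.** Let $p,p'$ be zeros on the boundary of one vertical strip. Project the centers of $Q(p)$ and $Q(p')$ to its axis, oriented by $dy$, and let $\alpha(p,p')$ be the signed distance between the projections. We regard $\alpha$, $\sigma^\pm$, $dx$ and $dy$ as additive functions of such pairs. These functions lie in a finite-dimensional space, and a relative class is determined by its function. The twist $E_{s\mu}$ changes $\alpha$ by a multiple of $dx$.

We claim that along $E_{s\lambda}$

$$\alpha+\sigma^+\to0\ \text{ as }s\to+\infty,\qquad\alpha-\sigma^-\to0\ \text{ as }s\to-\infty.$$

By additivity it suffices to treat pairs with $p'$ higher than $p$. Between their levels the core of the vertical strip crosses horizontal saddle connections $d_0,\dots,d_n$. Choose an end $p_i$ of each $d_i$, with $p_0=p$ and $p_n=p'$. Let $M_i$ be the midpoint of the side of $P^+(p_i)$ corresponding to $d_i$.

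Let $s\to+\infty$. Seen from $P^+(p_i)$, the vertical axis converges to that side, as in (4.2). Also $Q(p)\to P^+(p)$ and $Q(p')\to P^+(p')$. So $\alpha(p,p')=\sum d(M_{i-1},M_i)+o(1)$.

The points $M_{i-1}$ and $M_i$ lie on horocycles at opposite ends of the intermediate horizontal axis. Each recedes towards the center of the horocycle of the other. Hence $d(M_{i-1},M_i)=-\sigma^+(p_{i-1},p_i)+o(1)$. This proves the first limit, and the second is proved in the same way.

Work modulo $\mathbb R\,dx+\mathbb R\,dy$. By (4.1), $-\sigma^+$ and $\sigma^-$ are equal and constant on $\mathcal D$. Along $E_{s\mu}$, (4.3) shows that $o^+(p)$ and $o^-(p)$ tend to the same midpoint of $Q(p)$, so $\sigma^+-\sigma^-\to0$. The constant is therefore zero. Evaluating on a core curve shows that the two coefficients of $dx$ are equal and positive. ∎

Call a boundary circle of a horizontal cylinder a *face*. Choose a point inside a horizontal saddle connection. For $0<t<1$ put

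$$A^\pm=\sum c_p\,t^{d(p)}.$$

The sum is over the zeros met when following the boundary of the upper strip from the chosen point to the right ($+$) or to the left ($-$), and $d(p)$ is the distance traveled. Define $B^\pm$ in the same way for the lower strip.

**4.6 Proposition.** *We have $A^+/B^+=A^-/B^-$. Call this ratio $r$ and put $\Pi=A^+B^-$. The functions*

$$f_{\rm up}=(1+\Pi)\,r,\qquad f_{\rm down}=(1+\Pi)/r\tag{4.6.1}$$

*depend only on the upper and the lower face respectively. All horizontal cylinders have the same height. The product $F(t)$ of the functions of the two faces of a cylinder is the same for all cylinders.*

**Proof.** Put $t=e^{-\ell}$. This ranges over an interval, which suffices for identities between analytic functions. Extend $o^\pm$ along each face by linear interpolation.

Let $\xi,\eta$ be the left and right ends of the upper axis, and $\hat\xi,\hat\eta$ the right and left ends of the lower axis. Take the upper half-plane coordinate $z$ with $\xi=\infty$, $\hat\xi=0$ and $o^+$ at height 1. By **4.5**, the polygons $P^+(p)$ on the right have their horocycles at heights $t^{d(p)}$. So their Euclidean widths are $c_pt^{d(p)}$. They accumulate on the axis, whence $\eta=A^+$. By symmetry $\hat\eta=-1/B^-$.

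Using $P^-$ we get likewise a coordinate $z^*=k(z-\hat\eta)/(z-\eta)$ in which $o^-$ has height 1, $|z^*(\xi)|=A^-$ and $|z^*(\hat\xi)|=1/B^+$. These two values give $|k|=A^-$ and $A^+B^-=A^-B^+$. The point $o^+=\eta+i$ has $z^*$-height $|k|(\eta-\hat\eta)=f_{\rm up}$.

Thus $o^+-o^-$ equals $\log f$ on the bottom face of a cylinder, and by symmetry $-\log f'$ on the top face. By **4.5** these quantities are constant along the faces, and $ff'=e^{(u^--u^+)h}$ for a cylinder of height $h$. So $(ff')^{1/h}$ does not depend on the cylinder. As $t\to1$, each $f$ is asymptotic to a positive multiple of $(1-t)^{-2}$. Hence the heights are equal. ∎

Let $\Lambda$ be the group generated by the holonomy vectors of the saddle connections. Equal heights in two directions show that $\Lambda$ is a lattice, so $S$ is square-tiled. Call *vertices* the points that develop into $\Lambda$ when a zero is placed at the origin. Give regular vertices the weight $0=2\cos(\pi/2)$.

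In the direction of any primitive $v\in\Lambda$, the common height generates the transverse projection of $\Lambda$. So after a linear change we may assume that $\Lambda=\mathbb Z^2$, $v=(1,0)$, and all horizontal cylinders have height 1.

## 5. The orders of the zeros

The horizontal unit segments between vertices are the *edges* of a graph, whose components we call *pieces*. A direction is *even* if, for each vertex, all its neighbors in that direction have the same weight.

**5.1 Lemma.** *If both directions of a basis of $\Lambda$ are even, $\mathcal D$ is of quadrangle type.*

**Proof.** The weights at the corners of adjacent squares are mirror images. So the weight is the pull-back, by the developing map, of a $2\mathbb Z^2$-periodic function on $\mathbb Z^2$. Let $H$ be the group of maps $z\mapsto\pm z+b$, $b\in\mathbb Z^2$, preserving this function. It contains the holonomy of the flat structure and the half-turns about all lattice points. Then $\mathbb C/H$ is a sphere with four cone points, and $S\to\mathbb C/H$ is as in **1.1**. ∎

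Write $c(n)=2\cos(\pi/n)$, and let $\tau=c(5)$ be the golden ratio. Congruences are in the ring of algebraic integers.

**5.2 Lemma.** *The numbers $c(n)$, $n\ge3$, are linearly independent over $\mathbb Q$ and generate distinct fields. The numbers $0$, $\tau^{-1}$ and $c(n)$, $n\ge3$, are pairwise incongruent modulo 2. For $n,n'\ge3$ we have $c(n)c(n')\equiv0 \pmod 2$ only if $n=n'=4$.*

**Proof.** Put $N=n$ for odd $n$ and $N=2n$ for even $n$. Then $c(n)=\pm(\omega+\omega^{-1})$ with $\omega$ a primitive $N$-th root of unity. For $n\ge4$ there is an even primitive Dirichlet character modulo $N$. The corresponding Galois component of $c(n)$ is a nonzero multiple of a Gauss sum. It vanishes for every $c(n')$ with smaller $N$. This proves the first assertion.

Normalize a 2-adic valuation by $v(2)=1$. For a root of unity $\omega\neq\pm1$ we have $v(1-\omega)\le1/2$, with equality only for $\omega=\pm i$. Up to a unit, $2\cos\alpha-2\cos\alpha'$ is $(1-e^{i(\alpha-\alpha')})(1-e^{i(\alpha+\alpha')})$. For rational multiples of $\pi$ with $0<\alpha'<\alpha\le\pi/2$, its valuation is less than 1. This gives the second assertion, as $\tau^{-1}=2\cos(2\pi/5)$. Finally $c(n)$ is $1+e^{2\pi i/n}$ up to a unit. ∎

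The function of a face is rational in $t$, and its coefficients lie in the field generated by the weights of the piece. Write $f=1+\varphi t+\cdots$ and $F=1+\kappa t+\cdots$. We call $\varphi$ the *value* of the face. By **4.6**:

**(5.3)** *The two faces along an edge with end weights $a,b$ have values $ab\pm\delta$, where $r=1+\delta t+\cdots$. The values of the two faces of a cylinder add up to $\kappa$.*

Consider a zero of weight $c=c(m)$, whose neighbors have weights $y_j$, $j\in\mathbb Z/m$. Put $\delta_j=(y_{j+1}-y_{j-1})/c$. The face between prongs $j$ and $j+1$ has value $cy_j+\delta_j=cy_{j+1}-\delta_{j+1}$. Hence

$$y_{j+2}-y_{j-1}=(c^2-1)(y_{j+1}-y_j).\tag{5.4}$$

The solutions are the sinusoids $y_j=a+b\cos(2\pi(j+\varepsilon)/m)$.

Call the zero *mixed* if the $y_j$ are not all equal, or equivalently if some $\delta_j\ne0$. If $\delta_j\ne0$, the two faces along prong $j$ have different values. So the zero at the other end of that saddle connection is mixed too.

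**5.5 Lemma.** *A mixed zero is of one of the following types.*

| $m$ | weights of the neighbors | values of the faces |
|---|---|---|
| 3 | $(y,0,0)$, $y\ne0$ | $y,\ y,\ -y$ |
| 3 | $(y,1,1)$, $y\neq1$ | $y,\ y,\ 2-y$ |
| 4 | $(\sqrt2,\sqrt2,0,0)$ | $3,\ 1,\ 1,\ -1$ |
| 3 | $(0,1,\tau)$ | $\tau^2,\ \tau^{-1},\ -\tau^{-1}$ |
| 5 | $(0,0,1,\tau,1)$ | $\tau^2,\ \tau^2,\ \tau^{-1},\ \tau^{-1},\ -\tau^{-1}$ |

**Proof.** A nonconstant sinusoid takes each value at most twice. Let $d$ be a divisor of $m$ with $1<d<m$. The sums of the $y_j$ over the residue classes modulo $d$ are equal. By **5.2**, each nonzero weight occurs equally often in each class, so $d=2$. Thus $m$ is prime, or $m=4$ with pattern $(a,a,b,b)$.

Suppose the largest $m$ at a mixed zero is at least 7. Number the prongs so that $y_0\le y_{-1}\le y_1<y_2<y_3$ and $y_0<y_1$. As $\delta_2\ne0$, we have $y_2\le c(m)$. If $y_2<c(m)$, then (5.4) puts $c(m)^2$ in the field generated by the $c(n)$ with $n<m$. If $y_2=c(m)$, then (5.4) is a quadratic equation for $c(m)$ over that field. Both are impossible, since that field has conductor prime to $m$, and so $c(m)$ has degree $(m-1)/2\ge3$ over it.

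Hence $m\le5$, and $y_j\in\{0,1,\sqrt2,\tau\}$ whenever $\delta_j\ne0$.

Let $m=5$. The five weights cannot all be distinct, so the pattern is symmetric. It is $(a,a,b,e,b)$, with $a\ne b$ in $\{0,1,\sqrt2,\tau\}$ and $e=\tau b-a/\tau$. The pair $(a,b)=(0,1)$ gives $e=\tau$. The other pairs give $e<0$, or $e\ge2$, or $e\approx0.618,\ 0.744,\ 1.288,\ 1.670,\ 1.744$. None of these is a weight.

Let $m=4$, so that $\delta_j=\pm(a-b)/\sqrt2$. Suppose this is not an algebraic integer. By (5.3), no face of the piece has an integral value. Since $c(3)$ and $c(5)$ are units, every zero of the piece is then mixed with $m=4$. But this gives $\{a,b\}=\{0,\sqrt2\}$ and $\delta_j=\pm1$, a contradiction. So $\sqrt2$ divides $a-b$. All the other differences in $\{0,1,\sqrt2,\tau\}$ are units, so $\{a,b\}=\{0,\sqrt2\}$.

Let $m=3$ and $y_1\ne y_2$. By the two previous cases, either $y_0\in\{0,1\}$, or $y_0=\tau$ and $|y_1-y_2|=1$. This leaves the patterns listed. ∎

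In particular every $\delta$ is an algebraic integer. There are three kinds of pieces.

* A *mixed* piece contains a mixed zero.
* A *sparse* piece has no edge joining two zeros. Its faces have value 0.
* Any other piece is *plain*. All its vertices are zeros, with alternating weights $a=2\cos\vartheta$ and $b=2\cos\vartheta'$, and its faces have value $ab$.

The faces of a plain piece have

$$f=\frac{1+abt+(a^2+b^2-2)t^2+abt^3+t^4}{(1-t^2)^2},\tag{5.6}$$

and the roots of the numerator are $-e^{i(\pm\vartheta\pm\vartheta')}$.

Divide the pieces into two *classes*, I and II, so that each cylinder joins one class to the other. If this is impossible, let both classes consist of all the pieces. By (4.6.1) and (5.3), the functions $f$ of one class agree up to squares of rational functions, and its values agree modulo 2. Their common congruence class is the *residue*.

Let $\Phi_{\rm I}$ and $\Phi_{\rm II}$ be the sets of values. The *mass* of a value is the total length of the faces of the class having that value. The map $\varphi\mapsto\kappa-\varphi$ exchanges $\Phi_{\rm I}$ and $\Phi_{\rm II}$ and preserves mass.

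**5.7 Lemma.** *If there is a mixed zero, then $\kappa$ is an integer and each of $\Phi_{\rm I},\Phi_{\rm II}$ is $\{0,2\}$, $\{-1,1\}$ or $\{-1,1,3\}$. Moreover any two zeros joined by an edge have the same weight.*

**Proof.** The unmixed zeros of a mixed piece are reached from mixed ones along saddle connections with $\delta=0$. By **5.2** and **5.5**, a mixed piece is therefore of one of four kinds.

* *Residue $0$.* The values are $0,2$.
* *Residue $1$.* The values are $-1,1$ and possibly 3. The weights lie in $\mathbb Q(\sqrt2)$.
* *Residue $y=c(n)$, $n\ge4$.* The nonzero weights are $1,y$. The values are $y$ and one or both of $-y,\ 2-y$. Every edge has a side of value $y$, and some have two. So $y$ has more than half of the mass.
* *Residue $\tau^{-1}$.* The nonzero weights are $1,\tau$. The values are $-\tau^{-1},\tau^{-1},\tau^2$.

In the first two kinds, adjacent zeros have equal weights. In the last, $\tau^{-1}$ has greater mass than $-\tau^{-1}$. Indeed an edge with a regular end has one side of each. The remaining sides of value $\tau^{-1}$ are on edges of weights $(1,\tau)$. These are twice as numerous as the edges of weights $(1,1)$, which carry the remaining sides of value $-\tau^{-1}$.

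The zeros of odd order of (5.6) determine $\{a,b\}$. So all plain pieces of a class have the same weights and the same value $s=ab$. If the residue is 0, then $a=b=\sqrt2$ by **5.2**.

Suppose that the class also contains a mixed piece, with weights in a field $K$. The zeros of odd order are then stable under the Galois group of $K$, so $ab$ and $a^2+b^2$ lie in $K$. Distinct numbers $c(n)^2$ are not conjugate, so $a^2,b^2\in K$. This has the following consequences.

* For $K=\mathbb Q(\sqrt2)$ we get $s\in\{1,2,3,\sqrt2,2+\sqrt2\}$. Residue 1 forces $a=b$ and $s\in\{1,3\}$.
* For $K=\mathbb Q(\sqrt5)$ we get $s\in\{1,2,3,\tau,\tau^2,2+\tau\}$. Residue $\tau^{-1}$ forces $s=\tau^2$.
* For residue $y$ we get $s\in\mathbb Q(y)$ and $s\ge y$. Indeed if $s<2$ then $s$ is a weight, and so $s=y$.

Since there is a mixed zero, both classes have at least two values. So each contains a mixed piece or has the values $\{0,2\}$. It remains to exclude the residues $y$ and $\tau^{-1}$. They produce irrational differences of values, so if one class has such a residue, both do.

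Both residues cannot be $\tau^{-1}$, because the successive gaps $2\tau^{-1},2$ are not symmetric.

Suppose the residues are $y$ and $\tau^{-1}$. Then $\Phi_{\rm I}$ has three elements and its first gap is 2, so it is $\{-y,2-y,y\}$. Thus $y$ corresponds to $-\tau^{-1}$ and $2-y$ to $\tau^{-1}$. This contradicts the two mass inequalities.

Suppose the residues are $y$ and $y'$, the mass of $y$ being at least that of $y'$. Then $y$ does not correspond to a value below $y'$. It does not correspond to a value above $y'$ either, since that would be the largest value and $y$ is not the smallest. So $y$ corresponds to $y'$, and the low values correspond to plain values $s,s'$.

As $s,s'<4$, the low values are $2-y$ and $2-y'$. Hence $s=y+2y'-2$ and $s'=y'+2y-2$. So $\mathbb Q(y)=\mathbb Q(y')$, which gives $y=y'$ and $s=3y-2$. All conjugates of $s=ab$ exceed $-4$, so those of $y=c(n)$ exceed $-2/3$. But $-y$ is a conjugate for even $n$, and $-2\cos(2\pi/n)$ is one for odd $n$. So $n=5$, and $3\tau-2$ is not in the list above. ∎

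We now compare directions, writing $\kappa_v$ for the constant in direction $v$. Take a horizontal cylinder of width $w$, with weights $a_i$ on the bottom and $b_i$ on the top. Its core crosses $w$ edges of direction $(k,1)$, and a cylinder of that direction between any two consecutive ones. Summing (5.3) along the core gives

$$\kappa_{(k,1)}=\frac2w\sum_i a_ib_{i+k}.\tag{5.8}$$

Call a direction *special* if one of its edges joins two zeros of different weights.

**5.9 Proposition.** *If there is a special direction, $\mathcal D$ is of quadrangle type.*

**Proof.** By **5.7**, a special direction has no mixed zero. One class, say I, contains a plain piece with weights $a\ne b$. Its residue is not 0, so it consists entirely of such pieces. Class II then has a single value, so it is entirely plain or entirely sparse.

Make this direction horizontal, and take any cylinder with class I at the bottom. Let $c$ be the weight of a zero on top, and name the bottom weights so that $a\ne c$. Some direction $(k,1)$ joins this zero to a bottom zero of weight $a$, and is therefore special.

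If class II is plain, the horizontal direction is even. If it is sparse, there are regular vertices. So in direction $(k,1)$ one class is plain with weights $a,c$ and the other is sparse. Thus $\kappa_{(k,1)}=ac$, and each term of (5.8) is $ac$ or 0. Exactly half of the top vertices are then zeros. No two are adjacent, so they alternate with regular vertices. They are all joined in direction $(k,1)$ to zeros of weight $a$, so they all have weight $c$. Again the horizontal direction is even.

So every special direction is even, and **5.1** applies to $(1,0)$ and $(k,1)$. ∎

**5.10 Proposition.** *If there is no special direction, $\mathcal D$ is of quadrangle type.*

**Proof.** Any two zeros on opposite faces of a cylinder are joined by an edge in some direction. By connectedness all zeros have the same weight $y$. If there is no regular vertex, every direction is even. Assume there is one. By (5.3), the proportion of edges of direction $v$ joining two zeros is $\varrho_v=\kappa_v/(2y^2)$, and it is less than 1.

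If $y\ne1$ there is no mixed zero. Otherwise $y=\sqrt2$, and both classes have values $\{-1,1,3\}$. Every zero is then mixed, since an unmixed one has faces of value 0 or 2. Each zero contributes length 1 to the faces of value 3, and at least 2 to the faces of value $-1$. But these two values must have the same total mass.

In a direction without mixed zeros the values are 0 or $y^2$. In a direction with mixed zeros, $y=1$ and $\kappa_v$ is an integer. So always $\varrho_v\in\{0,1/2\}$.

By (5.8), the mean of $\varrho_{(k,1)}$ over $k$ is the product of the densities of zeros on the two faces of any horizontal cylinder. So some $\varrho_{(k,1)}$ equals $1/2$, and (5.8) shows that every face has density at least $1/2$. This holds in every direction. On a sparse face, zeros and regular vertices therefore alternate. Hence every direction without mixed zeros is even.

If some $\varrho_v$ were 0, exactly half of the ends of edges would be at zeros. This proportion does not depend on the direction, and it exceeds $1/2$ in a direction with $\varrho=1/2$. So $\varrho_v=1/2$ for all $v$, and the two densities of a cylinder always have product $1/2$.

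It remains to exclude mixed zeros when $y=1$. Here $\kappa=1$, so we may take $\Phi_{\rm I}=\{-1,1\}$ and $\Phi_{\rm II}=\{0,2\}$. Divide all counts by the number of edges, so that each class has mass 1. Let $\beta>0$ be the common mass of $-1$ and 2.

A face of value 2 has only zeros as vertices. The opposite face, of value $-1$, has density $1/2$ and no adjacent zeros, so it alternates. By (4.6.1) their functions are

$$1+2t+(3-\epsilon)t^2+\cdots\qquad\text{and}\qquad1-t+(3-\epsilon')t^2+\cdots,$$

with $\epsilon,\epsilon'\in\{0,1\}$. The first can be computed at any zero of the face, and $\epsilon=1$ exactly when the third saddle connection at that zero has length 2. So the coefficient of $t^2$ in $F$ is $4-\epsilon-\epsilon'$.

On the other hand, by (4.6.1), $\log F$ is twice the mean of $\log(1+\Pi)$ over the edges. Expanding shows that the same coefficient is $2D$, where $D$ counts the pairs of zeros at distance 2 along faces. We compute $D$.

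* Faces of value $-1$ contribute $\beta/2$.
* Faces of value 1 carry $\beta/2$ regular vertices, no two within distance 2. They contribute $1-2\beta$.
* Faces of value 2 contribute $\beta$.
* Faces of value 0 contribute the number $\nu$ of their saddle connections of length 2.

Therefore

$$4-\epsilon-\epsilon'=2-\beta+2\nu .$$

The faces of value 0 have length $1-\beta$, of which $\beta$ is shared with faces of value 2. So $2\nu\le1-2\beta$, and the right side is less than 3. Thus $\epsilon=\epsilon'=1$ everywhere, and $\nu=\beta/2$.

But $\epsilon=1$ means that each shared edge is followed, on its face of value 0, by a saddle connection of length 2. So $\nu\ge\beta$, a contradiction. All directions are even, and **5.1** applies. ∎

This completes the proof of Theorem **1.4**.

## 6. Remarks on genus 2 and on number fields

Suppose $q=\omega^2$, with $\omega$ in the stratum $\mathcal H(2)$. Quadrangle type forces the orders $(2,2,2,6)$ and degree 6, so $S$ is a triple cover of a torus branched over one point. Among all the Teichmüller curves of $\mathcal H(2)$, only that of the three-square L therefore satisfies the conditions of **1.4**. This proves the assertion made at the start of the introduction.

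The absence of algebraic arcs also shows that Fuchsian groups defined over number fields are rare in the remaining disks. Fix an embedding of $\mathcal X$ in affine space over $\mathbb Q$.

**6.1 Corollary.** *Let $\mathcal D$ be the disk of a Veech surface, not of quadrangle type. Let $K\subset\mathcal D$ be compact, $d\ge1$ and $\varepsilon>0$. The number of points of $K$ whose coordinates are algebraic of degree at most $d$ and of multiplicative height at most $H$ is $O(H^\varepsilon)$.*

**Proof.** We may take $K$ to be a closed disk, which is a compact subanalytic set. The Pila–Wilkie theorem, in its form for points of bounded degree [Pi], gives this bound for the points of $K$ lying on no semialgebraic arc contained in $K$. By **1.4** there are no such arcs. ∎
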